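\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem*{ThSW}{Theorem SW}
\newtheorem*{ThGW}{Theorem GW}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Def}{Definition}

\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{~\hfill\rule{7pt}{7pt}\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathcal{C}^{(n)}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf The Segal--Wilson Class and Periodic Finite-Gap Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

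\begin{abstract}
Segal and Wilson obtained a class of ordinary differential
operators from an infinite Grassmannian and left open the problem
of describing it. All these operators have trivial monodromy in the
complex plane. We prove the converse for operators of any order
whose coefficients are bounded outside a thin set. We deduce that
the operators whose shifts form a relatively compact family in the
Grassmannian are characterized by three conditions: trivial
monodromy, bounded density of the poles, and boundedness of the
coefficients away from the poles.

For {\it periodic} coefficients we solve the problem completely. The
same three conditions are necessary and sufficient for an operator
to belong to the Segal--Wilson class, and also for it to be
finite-gap. A criterion of this kind was known for elliptic
coefficients (the Gesztesy--Weikard theorem) and their
degenerations. As a consequence, we describe {\it all} periodic
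finite-gap potentials explicitly in terms of their poles.
\end{abstract}

\bigskip

An ordinary differential operator
\begin{equation}\label{L}
 L=D^n+u_2(x)D^{n-2}+\dots+u_n(x),\qquad D=d/dx,\quad n\ge2,
\end{equation}
is called finite-gap, or algebro-geometric, if it commutes with a
differential operator whose order is prime to $n$. The notion goes
back to J.~Burchnall and T.~Chaundy \cite{BC}. For $n=2$ we write
$L=D^2+u$ and call $u$ a finite-gap potential. A smooth real periodic
function $u$ has this property exactly when the spectrum of $L$ on
the line has finitely many gaps (see \cite{GW2}).

G.~Segal and G.~Wilson worked with a wider class of operators.

\begin{Def}[\cite{SW}]\label{DSW}
An operator {\rm(\ref{L})} belongs to the class $\SW$ if, near some
point $x_0$, the equation $L\psi=z^n\psi$ has a solution
\begin{equation}\label{B}
 \psi(x,z)=e^{xz}\bigl(1+\alpha_1(x)z^{-1}+\alpha_2(x)z^{-2}+\dots\bigr),
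\end{equation}
where the second factor is holomorphic in $(x,1/z)$ near $(x_0,0)$.
Such a solution is called a Baker function of $L$.
\end{Def}

Up to a dilation of $x$, these are the operators that come from the
Segal--Wilson Grassmannian (see \S 3). We say that $L$ has {\it
trivial monodromy} if its coefficients are meromorphic in $\C$ and,
for every $E\in\C$, all solutions of $L\psi=E\psi$ are single-valued
outside the poles of the coefficients.

\begin{ThSW}[{\cite[\S\S 5, 6]{SW}}]
Every finite-gap operator belongs to $\SW$. If $L\in\SW$, then the
coefficients of $L$ and all solutions of the equations $L\psi=E\psi$
are meromorphic in $\C$.\footnote{For large $|E|$ the functions
$\psi(x,z)$ with $z^n=E$ form a meromorphic basis of solutions. The
other values of $E$ follow, since the singular points are regular and
the monodromy is an entire function of $E$.}
\end{ThSW}

Trivial monodromy alone does not imply $L\in\SW$, as the operator
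$D^2+\cos x$ shows. Segal and Wilson remarked in \cite[\S 5]{SW} that
they had no satisfactory description of their class. The same problem
was noted by D.~Sattinger and J.~Szmigielski \cite{SS}, who related
the class to scattering data when the coefficients decrease rapidly
on the real line. A converse of Theorem SW is known in three cases.

\begin{ThGW}
Let the coefficients of $L$ be of one of the following kinds:

$\alpha$) elliptic functions with a common lattice of periods,

$\beta$) rational functions of $e^{ax}$, bounded at both ends of the
period strip,

$\gamma$) rational functions of $x$, bounded at infinity.

\noindent Then $L$ is finite-gap if and only if all solutions of
$L\psi=E\psi$ are meromorphic for every $E$.
\end{ThGW}

For $n=2$, case $\alpha$) is due to F.~Gesztesy and R.~Weikard
\cite{GW1}, and cases $\beta$), $\gamma$) to Weikard \cite{W1}. For
general $n$ see \cite{W2}, \cite{CEO}, \cite{ER}. This theorem leads
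to a description of the corresponding potentials by their poles
\cite{GUW}, which extends the work of H.~Airault, H.~McKean, and
J.~Moser \cite{AMM}.

In all three cases there are finitely many poles up to periods. But a
periodic finite-gap potential of genus at least 2 has, as a rule,
infinitely many poles in a period strip and no second period. As far
as we know, no criterion in terms of monodromy covered these
potentials. We shall show that the following condition can take the
place of $\alpha$) and $\beta$).

\begin{Def}\label{DY}
An operator {\rm(\ref{L})} with meromorphic coefficients is of Yosida
type if

a) there is $N<\infty$ such that each disc of radius $1$ contains at
most $N$ distinct poles of the coefficients,

b) for each $\delta>0$ the coefficients are bounded outside the
$\delta$-neighborhood of the set of these poles.
\end{Def}

The operators in Theorem GW are of this type. So is every operator
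whose nonconstant coefficients are normal functions of the first
category in the sense of K.~Yosida \cite{Y}, and in particular almost
elliptic functions in the sense of F.~Sunyer-i-Balaguer; see
S.~Favorov \cite[Theorems 2 and 3]{F}.

Our results appear in the following order.

In \S 1, we introduce tame operators, which include the operators of
Yosida type. We construct polygonal lines of almost constant
direction on which their coefficients are bounded.

In \S 2, we prove that a tame operator belongs to $\SW$ if and only
if it has trivial monodromy.

In \S 3, we identify the operators of Yosida type in $\SW$ with the
relatively compact orbits in the Grassmannian, and show that all
finite-gap operators are among them. For $n=2$ we describe these
operators by their poles.

In \S 4, we prove that a periodic operator is finite-gap if and only
if it belongs to $\SW$, and if and only if it is of Yosida type and
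has trivial monodromy. This yields a formula for all periodic
finite-gap potentials.

In \S 5, two examples show that neither the bound on the density of
poles nor periodicity can be dropped.

Thus the problem of Segal and Wilson is settled for periodic
operators and for operators with a relatively compact orbit. We do
not obtain a description of the whole class $\SW$. The remaining
question is stated at the end of the paper.

\sect{\S 1. Operators of Yosida type and tame operators}

From now on, the coefficients of $L$ are meromorphic in $\C$. A pole
of $L$ is a pole of one of them, and all other points are called
regular. We write $B(c,r)$ for the open disc with center $c$ and
radius $r$. For $M>0$ consider the closed set
$$
 X_M=\{x\in\C:\ \max_j|u_j(x)|\ge M\},
$$
in which the poles are included. Fix the constants
$$
 \gamma=\frac{\pi}{8n},\qquad \beta=\frac{\gamma}{100},\qquad
 \varepsilon=\frac{1}{10^5n^2}.
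$$
They satisfy $4\pi\varepsilon/\beta<\gamma/2$.

\begin{Def}\label{DT}
An operator $L$ is tame if there are a number $M$ and a function
$\ell:\C\to(0,\infty)$ such that $|\ell(x)-\ell(y)|\le|x-y|$ and, for
every $c\in\C$, the set $X_M\cap B(c,\ell(c))$ can be covered by
discs whose radii have sum less than $\varepsilon\ell(c)$.
\end{Def}

\begin{Pro}\label{P1}
An operator of Yosida type is tame, with $\ell\equiv1$.
\end{Pro}

\pf The disc $B(c,2)$ is covered by nine discs of radius 1, so it
contains at most $9N$ poles. Put $\delta=\varepsilon/(9N+1)$. For
large $M$ the set $X_M$ lies in the $\delta$-neighborhood of the
poles. Then $X_M\cap B(c,1)$ is covered by at most $9N$ discs of
radius $\delta$. \epf

\begin{Pro}\label{P2}
Let $\tau\not\equiv0$ be an entire function of exponential type. Then
the operator $D^2+2(\log\tau)''$ is tame, with $\ell(x)=1+|x|$.
\end{Pro}

\pf Let $a_k$ be the zeros of $\tau$, listed with multiplicities. By
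Hadamard's theorem, $u=2(\log\tau)''=-2\sum_k(x-a_k)^{-2}$, and for
$t\ge1$ the number of zeros with $|a_k|\le t$ is at most $Kt$, where
$K$ is a constant. Fix $c$, put $\ell=\ell(c)$, and let
$x\in B(c,\ell)\subset B(0,2\ell)$. The zeros with $|a_k|>4\ell$
contribute at most $8\sum_{|a_k|>4}|a_k|^{-2}$ to $|u(x)|$.

There are at most $4K\ell$ other zeros. Put
$\lambda=21K/\varepsilon$, and call $x$ exceptional if, for some
$t>0$, more than $\lambda t$ of these zeros lie in
$\overline{B(x,t)}$. By Vitali's covering lemma, the exceptional
points are covered by discs whose radii have sum at most
$20K\ell/\lambda<\varepsilon\ell$. If $x$ is not exceptional, the
$k$th nearest of these zeros is at distance at least $k/\lambda$ from
$x$, so together they contribute at most $2\lambda^2\sum k^{-2}$.
Neither bound depends on $c$. \epf

\begin{Th}\label{net}
Let $L$ be tame, with $M$ and $\ell$ as in Definition \ref{DT}. There
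is an open set $F\subset\C\setminus X_M$ such that

a) $F$ meets every disc $B(c,\beta\ell(c))$,

b) for any distinct $x,y\in F$ there is a polygonal line from $y$ to
$x$ in $\C\setminus X_M$, each link of which makes an angle less than
$\gamma$ with the vector $x-y$.
\end{Th}

\pf Let $s(x)$ be the measure of the set of $\theta\in[0,2\pi]$ for
which the segment $[x,\,x+\frac12\ell(x)e^{i\theta}]$ meets $X_M$.
The pairs $(x,\theta)$ with this property form a closed set, so $s$
is upper semicontinuous by Fatou's lemma. Hence the set
$$
 F=\{x:\ s(x)<\gamma/2\}
$$
is open. It does not meet $X_M$, where $s=2\pi$.

Cover $X_M\cap B(c,\ell(c))$ by discs with centers $c_j$ and radii
$r_j$, where $\sum r_j<\varepsilon\ell(c)$. If
$x\in B(c,\beta\ell(c))$, then the segments above lie in
$B(c,\ell(c))$, and therefore $s(x)\le2\pi\sum_j r_j/|x-c_j|$. The
mean value of $1/|x-c_j|$ over any disc of radius $\rho$ is at most
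$2/\rho$. So the mean value of $s$ over $B(c,\beta\ell(c))$ is at
most $4\pi\varepsilon/\beta<\gamma/2$. This proves a).

To prove b), suppose first that
\begin{equation}\label{near}
 |x-y|\le\tfrac12\min\{\ell(x),\ell(y)\}.
\end{equation}
Since $s(y)<\gamma/2$, there is a segment of length $\ell(y)/2$ that
starts at $y$, misses $X_M$, and makes an angle in $(0,\gamma/2)$
with $x-y$. We may choose it on either side of the line through $x$
and $y$. Take a similar segment from $x$, close in direction to $y-x$
and on the same side. These two directions determine an obtuse
triangle with the longest side $[y,x]$. By (\ref{near}), its other two
sides lie in the chosen segments. They form a line from $y$ to $x$
whose links make angles less than $\gamma/2$ with $x-y$.

In the general case put $e=(x-y)/|x-y|$, $c_0=y$,
$\ell_k=\ell(c_k)$, and $c_{k+1}=c_k+e\ell_k/8$. Stop at the first
index $K$ with $|x-c_K|\le\ell_K/4$. It exists because $\ell$ has a
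positive minimum on $[y,x]$. If $K=0$, then (\ref{near}) holds.
Otherwise $|x-c_K|>\ell_{K-1}/8\ge\ell_K/9$. Putting $c_{K+1}=x$, we
have
$$
 \ell_k/9\le|c_{k+1}-c_k|\le\ell_k/4,\qquad
 \ell_{k+1}\le5\ell_k/4,\qquad 0\le k\le K.
$$
Let $x_0=y$, $x_{K+1}=x$, and use a) to choose
$x_k\in F\cap B(c_k,\beta\ell_k)$ for $1\le k\le K$. The vectors
$x_{k+1}-x_k$ and $c_{k+1}-c_k$ differ by at most
$9\beta\ell_k/4$. Hence $x_{k+1}-x_k$ makes an angle at most
$\arcsin(21\beta)<\gamma/2$ with $e$, and its length is less than
$0.3\,\ell_k$. The points $x_k$ and $x_{k+1}$ lie in
$B(c_k,0.3\,\ell_k)$, where $\ell>0.7\,\ell_k$. So each pair
$x_k,x_{k+1}$ satisfies (\ref{near}), and it remains to join the
lines constructed for these pairs. \epf

\sect{\S 2. Convergence of the Baker function}

This section is devoted to the following criterion.

\begin{Th}\label{main}
A tame operator belongs to $\SW$ if and only if it has trivial
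monodromy.
\end{Th}

The idea of using trivial monodromy to compare the behavior of
solutions in different directions for large $E$ is due to Gesztesy
and Weikard \cite{GW1}, who applied Floquet theory along two periods.
We use the lines of Theorem \ref{net} in place of periods, and the
classical contraction property of the Riccati equation in place of
Floquet theory.

Let $L$ be tame and have trivial monodromy. Put
$$
 \omega=e^{2\pi i/n},\qquad
 \sigma=\cos\frac{\pi}{2n}-\cos\frac{3\pi}{2n}>0,\qquad
 R_0=\max\{1,\sqrt{6nM/\sigma}\},
$$
and let $|z|>R_0$. For a solution $\psi$ of $L\psi=z^n\psi$ define
$Y=(Y_0,\dots,Y_{n-1})$ by the equivalent formulas
\begin{equation}\label{Y}
 Y_j=\frac1n\sum_{k=0}^{n-1}(\omega^jz)^{-k}\psi^{(k)},\qquad
 \psi^{(k)}=\sum_{j=0}^{n-1}(\omega^jz)^kY_j\quad(0\le k<n).
\end{equation}
Differentiating the first formula, we get
$$
 Y_j'=\omega^jzY_j+\sum_{l=0}^{n-1}\rho_{jl}Y_l,\qquad
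 \rho_{jl}=-\frac1n(\omega^jz)^{1-n}\sum_{k=2}^n u_k(x)(\omega^lz)^{n-k}.
$$
Note that $|\rho_{jl}|\le M/|z|$ outside $X_M$.

For regular points $x,y$, let $T_{x,y}$ be the projective
transformation that takes $[Y(y)]$ to $[Y(x)]$ for every nonzero
solution. Since the monodromy is trivial, it does not depend on the
path from $y$ to $x$, and
\begin{equation}\label{coc}
 T_{x,y'}=T_{x,y}\circ T_{y,y'}.
\end{equation}
We identify $w=(w_1,\dots,w_{n-1})\in\C^{n-1}$ with the point
$[1:w_1:\dots:w_{n-1}]$, and put $\|w\|=\max_j|w_j|$,
$\mathcal D=\{w:\|w\|\le1\}$.

\begin{Lem}\label{ric}
Let $x,y\in F$ be distinct and $|\arg((x-y)z)|<3\gamma$. Then
$T_{x,y}\mathcal D\subset\mathcal D$, and for
$w,\tilde w\in\mathcal D$
$$
 \|T_{x,y}w-T_{x,y}\tilde w\|\le
 e^{-\sigma|z||x-y|/2}\|w-\tilde w\|,\qquad
 \|T_{x,y}0\|\le\frac{R_0^2}{3|z|^2}.
$$
\end{Lem}

\pf Parametrize the line from Theorem \ref{net} b) by arc length $t$,
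and let $e$ be its unit tangent vector. Then
$|\arg(ez)|<4\gamma=\pi/(2n)$, so
\begin{equation}\label{gap}
 \Re\bigl((\omega^j-1)ez\bigr)\le-\sigma|z|,\qquad 1\le j<n.
\end{equation}
The ratios $w_j=Y_j/Y_0$, where $w_0=1$, satisfy
$$
 \frac{dw_j}{dt}=(\omega^j-1)ez\,w_j+e\,\Phi_j(w),\qquad
 \Phi_j(w)=\sum_l\rho_{jl}w_l-w_j\sum_l\rho_{0l}w_l.
$$
In $\mathcal D$ we have $|\Phi_j|\le2nM/|z|\le\sigma R_0^2/(3|z|)$,
and the Lipschitz constant of $\Phi_j$ is at most
$3nM/|z|\le\sigma|z|/2$. By (\ref{gap}), while the solutions
$w,\tilde w$ stay in $\mathcal D$, the right derivatives satisfy
$$
 \frac{d}{dt}\|w\|\le-\sigma|z|\Bigl(\|w\|-\frac{R_0^2}{3|z|^2}\Bigr),
 \qquad
 \frac{d}{dt}\|w-\tilde w\|\le-\frac{\sigma|z|}{2}\|w-\tilde w\|.
$$
The first inequality shows that $w$ cannot leave $\mathcal D$, and
gives the bound for $T_{x,y}0$. The second one gives the contraction,
because the line has length at least $|x-y|$. \epf

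\noindent{\bf Proof of the Theorem.} Necessity is contained in
Theorem SW. To prove sufficiency, call $(y_k)\subset F$ a
$z$-sequence if
$$
 y_k\to\infty,\qquad \limsup_{k\to\infty}|\arg(-y_kz)|<3\gamma.
$$
Such sequences exist: apply Theorem \ref{net} a) with $c=-k/z$ and
note that $\ell(c)\le\ell(0)+|c|$.

Fix $x\in F$ and two $z$-sequences $(y_k)$, $(y'_l)$. If $k$ is
large, Lemma \ref{ric} applies to the pair $x,y_k$. If then $l$ is
large, it applies to the pair $y_k,y'_l$ as well. For these $k,l$,
identity (\ref{coc}) gives
$$
 \|T_{x,y'_l}0-T_{x,y_k}0\|
 =\|T_{x,y_k}(T_{y_k,y'_l}0)-T_{x,y_k}0\|
 \le e^{-\sigma|z||x-y_k|/2}.
$$
Taking first $y'_l=y_l$, we conclude that the limit
$$
 w(x,z)=\lim_{k\to\infty}T_{x,y_k}0
$$
exists. The same inequality shows that it does not depend on the
$z$-sequence. Also, $\|w(x,z)\|\le R_0^2/(3|z|^2)$.

A $z$-sequence serves for all values of the parameter in a
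neighborhood of $z$. For large $k$ the functions $T_{x,y_k}0$ are
holomorphic and uniformly bounded in such a neighborhood. Hence
$w(x,\cdot)$ is a single-valued holomorphic function in the whole
domain $|z|>R_0$.

By (\ref{coc}), $w(x',z)=T_{x',x}w(x,z)$ for $x,x'\in F$. So there is
a solution $\psi(\cdot,z)$, unique up to a factor, such that
$[Y(x)]=[1:w(x,z)]$ for all $x\in F$. Put $R_1=\sqrt n\,R_0$. For
$|z|>R_1$ we have $\sum_{j\ge1}|w_j|\le R_1^2/(3|z|^2)<1/3$. Now
(\ref{Y}) shows that $\psi\ne0$ in $F$ and
\begin{equation}\label{est}
 \left|\frac{\psi^{(k)}(x,z)}{z^k\psi(x,z)}-1\right|
 =\left|\frac{\sum_{j\ge1}(\omega^{jk}-1)w_j}{1+\sum_{j\ge1}w_j}\right|
 \le\frac{R_1^2}{|z|^2},\qquad x\in F,\quad 0\le k<n.
\end{equation}
Take a disc in $F$ with center $x_0$, and normalize $\psi$ by
$\psi(x_0,z)=e^{x_0z}$. The Cauchy data of $\psi$ at $x_0$ are then
holomorphic in $z$. For $x$ in this disc,
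$$
 e^{-xz}\psi(x,z)=\exp\int_{x_0}^x
 \Bigl(\frac{\psi'(\xi,z)}{\psi(\xi,z)}-z\Bigr)d\xi,
$$
and the integrand is bounded by $R_1^2/|z|$. Therefore the left-hand
side extends holomorphically to $z=\infty$ with the value 1. Thus
$\psi$ is a Baker function. \epf

Propositions \ref{P1} and \ref{P2} give two special cases.

\begin{Cor}\label{C1}
An operator of Yosida type belongs to $\SW$ if and only if it has
trivial monodromy. This applies, in particular, to operators with
almost elliptic coefficients.
\end{Cor}

\begin{Cor}\label{C2}
If $\tau$ is an entire function of exponential type and the operator
$D^2+2(\log\tau)''$ has trivial monodromy, then this operator belongs
to $\mathcal C^{(2)}$.
\end{Cor}

Example 1 in \S 5 shows that Corollary \ref{C2} fails for every
faster rate of growth of $\tau$.

\sect{\S 3. Operators with a compact orbit}

We first recall the construction of Segal and Wilson. Let $H$ be the
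space $L^2$ on the circle $|z|=r$, let $H_+$ be the closed span of
$z^k$, $k\ge0$, and let $\pr_+$, $\pr_-$ be the orthogonal projections
onto $H_+$ and $H_+^\perp$. Denote by $\Gr_r$ the set of closed
subspaces $W\subset H$ such that $z^nW\subset W$, the operator
$\pr_+:W\to H_+$ is Fredholm of index 0, and $\pr_-$ is compact on
$W$. We write $L^c$ for the operator with the coefficients
$u_j(x+c)$. The following facts are proved in \cite[\S\S 3--6 and
8]{SW} for $r=1$. The general case follows by a dilation.

\medskip
(i) For $W\in\Gr_r$ there is an entire function
$\tau_W(x)\not\equiv0$ whose zeros are the points where
$\pr_+:e^{-xz}W\to H_+$ is not invertible. For all other $x$, the
space $W$ contains a unique function $\psi_W(x,\cdot)$ of the form
(\ref{B}), and $\alpha_1=-\tau_W'/\tau_W$.

(ii) $\psi_W$ is a Baker function of a unique operator $L_W$ of the
form (\ref{L}). Its coefficients are universal differential
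polynomials in the $\alpha_k$, and $u_2=-n\alpha_1'$. So the poles of
$L_W$ are the zeros of $\tau_W$.

(iii) The operator corresponding to $e^{-cz}W$ is $(L_W)^c$. If $g$
is holomorphic and has no zeros in $r\le|z|\le\infty$, then
$L_{gW}=L_W$. Two Baker functions of one operator differ by a factor
that depends only on $z$.

(iv) Let $p$ be holomorphic in $r\le|z|<\infty$, with a pole of order
$m$ at infinity. If $pW\subset W$, then $p\psi_W=P\psi_W$ for a
differential operator $P$ of order $m$ that commutes with $L_W$.
Conversely, if $P$ has order $m$ and commutes with $L_W$, then its
coefficients are holomorphic at the regular points of $L_W$, and
$P\psi_W/\psi_W$ is a function of $z$ alone, with a pole of order $m$
at infinity.

\medskip
We need the inverse construction, also from \cite[\S 5]{SW}, with
control of the radius.

\begin{Lem}\label{inv}
Let $\psi$ be a Baker function of $L$ near $x_0$. Suppose that for
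$|z|>R$ the functions
$$
 \chi_k(z)=z^{-k}e^{-x_0z}\psi^{(k)}(x_0,z),\qquad 0\le k<n,
$$
are holomorphic and satisfy $|\chi_k-1|\le1/(2n)$. Then, for every
$r>R$, the closed span $W\subset H$ of the functions
$\psi^{(k)}(c,\cdot)$, $k\ge0$, does not depend on the regular point
$c$. Moreover, $W\in\Gr_r$, $\psi=\psi_W$, and $L=L_W$.
\end{Lem}

\pf By the equation $L\psi=z^n\psi$, the span of all the derivatives
is the $\C[z^n]$-module generated by the first $n$ of them. The Cauchy
data at $c$ and at $x_0$ are related by an invertible matrix that is
entire in $z^n$. So $W$ does not depend on $c$.

Define $\Lambda:H_+\to H$ by
\begin{equation}\label{Lam}
 \Lambda\sum_{k<n}z^kf_k(z^n)=\sum_{k<n}\chi_k(z)z^kf_k(z^n).
\end{equation}
This operator differs from the inclusion by at most $1/2$ in norm,
and its range is $e^{-x_0z}W$. The operator $\pr_+\Lambda$ is
invertible, and $\pr_-\Lambda$ is compact because the $\chi_k$ are
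continuous. Hence $e^{-x_0z}W$, and with it $W$, lies in $\Gr_r$.
Since $\psi(x,\cdot)\in W$, the uniqueness in (i) gives
$\psi=\psi_W$ near $x_0$, and then at all regular points. \epf

The hypothesis of the lemma holds for any Baker function if $R$ is
large.

For closed subspaces of $H$, we write $W_j\to W$ if the orthogonal
projections $\Pi_j$ onto $W_j$ converge in norm to the projection onto
$W$. If operators $\Lambda_j$ converge in norm to an operator that is
bounded below, then their ranges converge, because
$\Pi_j=\Lambda_j(\Lambda_j^*\Lambda_j)^{-1}\Lambda_j^*$. In
particular, $W_j\to W$ implies $g_jW_j\to gW$ when $g_j\to g$
uniformly on the circle and $g$ is continuous and has no zeros there.

The set $\Gr_r$ is closed under this convergence. Indeed, for large
$j$ the maps $\Pi_j:W\to W_j$ are isomorphisms, and they tend to the
inclusion of $W$ in $H$. So $z^nW\subset W$, and $\pr_-$ is compact on
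$W$. It follows that $\pr_+:W\to H_+$ is semi-Fredholm, and its index
is 0 by the stability of the index.

\begin{Def}\label{DC}
An operator $L$ has a compact orbit if every sequence
$(c_j)\subset\C$ has a subsequence along which $L^{c_j}=L_{W_j}$,
where $(W_j)$ is a convergent sequence in $\Gr_r$ for some $r$.
\end{Def}

\begin{Th}\label{orb}
An operator has a compact orbit if and only if it is of Yosida type
and has trivial monodromy.
\end{Th}

\pf Let $L$ have a compact orbit. Taking $c_j=0$, we see that
$L\in\SW$, so the monodromy is trivial. Now let $L^{c_j}=L_{W_j}$ and
$W_j\to W$. Let $Z$ be the zero set of $\tau_W$. The operators
$$
 K_j(x)=\pr_+\,e^{-xz}\,\Pi_j:\ W\to H_+
$$
converge in norm, uniformly on compact sets, and their limit is
invertible for $x\notin Z$. Hence the functions
$\psi_{W_j}=\Pi_jK_j(x)^{-1}1$ tend to $\psi_W$ in $H$, uniformly on
compact subsets of $\C\setminus Z$. By (i) and (ii), the functions
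$\tau_{W_j}'/\tau_{W_j}$ and the coefficients of $L^{c_j}$ converge
uniformly on these subsets.

Integrate $\tau_{W_j}'/\tau_{W_j}$ over a circle $|x|=\rho>1$ that
misses $Z$. We see that the number of poles of $L$ in $B(c_j,1)$ is
bounded. If the discs $B(c_j,\delta)$ contain no poles, apply the
maximum principle inside a circle $|x|=\rho<\delta$ that misses $Z$.
We see that the numbers $u_k(c_j)$ are bounded. Every sequence
$(c_j)$ has a subsequence with these properties, so $L$ is of Yosida
type.

Conversely, let $L$ be of Yosida type and have trivial monodromy. By
Proposition \ref{P1} and Theorem \ref{net} a), we can write
$c_j=c_j'+h_j$ with $c_j'\in F$ and $|h_j|<1$. The function
$\psi(x+c_j',z)/\psi(c_j',z)$ is a Baker function of $L^{c_j'}$ near
$0$. By (\ref{est}), it satisfies the hypothesis of Lemma \ref{inv}
with $R=2nR_1$, which does not depend on $j$. Fix $r>R$. By Montel's
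theorem, we may pass to a subsequence along which the operators
(\ref{Lam}) converge in norm and the numbers $h_j$ converge. Then the
ranges $W_j'$ of these operators converge, and the spaces
$W_j=e^{-h_jz}W_j'$ are as required. \epf

The next result is an analytic form of the compactness of the
compactified Jacobian of a curve \cite{AK}. We prove it directly.

\begin{Th}\label{fg}
Every finite-gap operator has a compact orbit, and therefore is of
Yosida type.
\end{Th}

\pf By Theorem SW, $L$ has a Baker function $\psi$. Take $x_0$ and
$R$ as in Lemma \ref{inv}. Then $\psi(x_0,z)\ne0$ for $|z|>R$. For
each regular $c$, the function $e^{-cz}\psi(c,z)$ is holomorphic in
$R<|z|\le\infty$ and equals 1 at infinity.

Let $P$ commute with $L$ and have order prime to $n$. By (iv),
$P\psi=p(z)\psi$. Evaluating at $x_0$, we see that $p$ is holomorphic
in $R<|z|<\infty$. Put $A=\C[z^n,p]$. By the order of a function we
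mean the order of its pole at infinity. All large integers are orders
of elements of $A$.

For a regular point $c$, let $V_c$ be the linear span of the functions
\begin{equation}\label{V}
 \psi^{(k)}(c,z)/\psi(c,z),\qquad k\ge0.
\end{equation}
The $k$th of them has order $k$. The identities
$z^n\psi^{(k)}=D^kL\psi$ and $p\psi^{(k)}=D^kP\psi$ show that
$AV_c\subset V_c$. In particular, $A\subset V_c$. The dimension $d$ of
$V_c/A$ is the number of nonnegative integers that are not orders of
elements of $A$, so it is finite and does not depend on $c$. Let
$q_c$ be the characteristic polynomial of multiplication by $z^n$ in
$V_c/A$. Put $Q_c(z)=q_c(z^n)$ and $I_c=Q_cV_c$. By the
Cayley--Hamilton theorem,
\begin{equation}\label{sand}
 Q_cA\subset I_c\subset A.
\end{equation}

Consider the function $f_c(z)=Q_c(z)e^{cz}/\psi(c,z)$. The products
$f_c(z)e^{-cz}\psi^{(k)}(c,z)$ span $I_c$, so they are holomorphic in
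$R<|z|<\infty$. The functions $\psi^{(k)}(c,z)$, $k<n$, have no common
zero there, because the solution $\psi(\cdot,z)$ is not identically
zero. Hence $f_c$ is holomorphic in this domain. It has at most
$\deg Q_c=nd$ zeros, and its order is $nd$. Therefore
$$
 f_c(z)=z^{nd-s}\,b_c(z)\,g_c(z),
$$
where $b_c$ is a polynomial of degree $s\le nd$, and $g_c$ is
holomorphic and has no zeros in $R<|z|\le\infty$.

Now let $(c_j)$ be a sequence of regular points. We write $j$ for the
index $c_j$. Multiply $Q_j$ and $b_j$ by constants so that the largest
modulus of a coefficient of each is 1. Passing to a subsequence, we may
assume that $s$ is constant and that $Q_j\to Q$, $b_j\to b$, where
$Q,b$ are nonzero polynomials. Choose $r>R$ so that $Qb$ has no zeros
on the circle $|z|=r$. The space $e^{-c_jz}W$ is the closure of
$f_j^{-1}I_j$ in $H$. So by (iii), for large $j$,
$$
 L^{c_j}=L_{W_j},\qquad
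 W_j=z^{s-nd}\,b_j^{-1}\,\overline{I_j}\in\Gr_r .
$$

It remains to make the closures $\overline{I_j}$ converge. The
subspace $QA$ has finite codimension in $A$, since it contains
functions of all large orders. Hence
$\mathcal N=\overline A\ominus Q\overline A$ has finite dimension. We
have $Q_j\overline A\to Q\overline A$, and so
$\overline A\ominus Q_j\overline A\to\mathcal N$. By (\ref{sand}),
$$
 \overline{I_j}=Q_j\overline A\oplus U_j,\qquad
 U_j\subset\overline A\ominus Q_j\overline A.
$$
The dimensions of the $U_j$ are bounded, and their unit vectors
approach the compact unit sphere of $\mathcal N$. So orthonormal bases
of the $U_j$ converge along a subsequence. Along it, the spaces
$\overline{I_j}$ and $W_j$ converge too.

An arbitrary sequence $(c_j)$ differs from a sequence of regular
points by numbers $h_j\to0$. In this case we multiply the spaces
$W_j$ by $e^{-h_jz}$. \epf

For $n=2$, Theorem \ref{orb} can be made explicit. We use the local
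criterion of J.~Duistermaat and F.~Gr\"unbaum \cite[\S 3]{DG}. It says
that all solutions of $\psi''+u\psi=E\psi$ are meromorphic near a pole
$a$ of $u$, for every $E$, if and only if
\begin{equation}\label{loc}
 u(x)=-\frac{m(m+1)}{(x-a)^2}+\sum_{k\ge0}d_k(x-a)^k,\qquad
 d_1=d_3=\dots=d_{2m-1}=0,
\end{equation}
for some positive integer $m$.

\begin{Th}\label{pol}
Let $a_j$ be distinct points, let $m_j$ be positive integers, and put
$\nu_j=m_j(m_j+1)$. An operator $D^2+u$ with a compact orbit, with the
poles $a_j$, and with the principal parts $-\nu_j(x-a_j)^{-2}$ exists
if and only if the following conditions hold:

a) $\displaystyle\sup_{c\in\C}\sum_{|a_j-c|<1}\nu_j<\infty$,

b) $\displaystyle\sup_{c\in\C,\ r>1}\Bigl|\sum_{1\le|a_j-c|<r}
\frac{\nu_j}{(a_j-c)^2}\Bigr|<\infty$,

c) $\displaystyle\sum_{k\ne j}\frac{\nu_k}{(a_j-a_k)^{2s+1}}=0$ for
all $j$ and $s=1,\dots,m_j$.

\noindent Every operator $D^2+u$ with a compact orbit arises in this
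way, and for any regular point $x_0$
\begin{equation}\label{rep}
 u(x)=u(x_0)-\sum_j\nu_j
 \left[\frac1{(x-a_j)^2}-\frac1{(x_0-a_j)^2}\right].
\end{equation}
\end{Th}

\pf Assume a) and b). By a), the series in c) and in (\ref{rep})
converge absolutely. For fixed $x$, the sum of the $\nu_j$ over the
symmetric difference of $B(x,r)$ and $B(x_0,r)$ is $O(r)$. So the sum
in (\ref{rep}) equals
$$
 \lim_{r\to\infty}\Bigl[\sum_{|a_j-x|<r}\frac{\nu_j}{(x-a_j)^2}
 -\sum_{|a_j-x_0|<r}\frac{\nu_j}{(x_0-a_j)^2}\Bigr].
$$
By a) and b), it is bounded outside each $\delta$-neighborhood of the
points $a_j$. Thus (\ref{rep}) defines an operator of Yosida type. For
this operator, c) coincides with (\ref{loc}), and sufficiency follows
from Theorem \ref{orb}.

Conversely, let $D^2+u$ have a compact orbit. Then it is of Yosida
type, and by Theorem SW all its poles have the form (\ref{loc}). We
integrate over contours that go around clusters of poles, as in
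\cite[\S 1]{F}. Fix $\delta<1/(2N+1)$. Each component of
$\bigcup_jB(a_j,\delta)$ consists of at most $N$ discs, since
otherwise some disc of radius 1 would contain $N+1$ poles. So each
component has diameter less than 1. For $r\ge1$, let $G_r$ be the
union of $B(c,r)$ and all the components that meet it. Then
$G_r\subset B(c,r+1)$, the boundary $\partial G_r$ has length $O(r)$,
and $u$ is bounded on it. All these bounds are uniform in $c$. The
residue theorem gives
$$
 \sum_{a_j\in G_1}\nu_j
 =-\frac1{2\pi i}\int_{\partial G_1}(x-c)u\,dx,
$$
$$
 \sum_{a_j\in G_r\setminus G_1}\frac{\nu_j}{(a_j-c)^2}
 =\frac1{2\pi i}\Bigl(\int_{\partial G_r}-\int_{\partial G_1}\Bigr)
 \frac{u\,dx}{x-c}.
$$
The first identity proves a). By a), the second sum differs from the
sum in b) by a bounded quantity, so b) holds too. The difference of
the two sides of (\ref{rep}) is entire and bounded outside the discs
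$B(a_j,\delta)$. By the maximum principle and Liouville's theorem it
is constant, and it vanishes at $x_0$. Now c) follows from
(\ref{loc}). \epf

\sect{\S 4. Periodic operators}

We can now describe all periodic operators of the class $\SW$.

\begin{Th}\label{per}
Let the coefficients of $L$ have a common period $\Omega\ne0$. The
following conditions are equivalent:

a) $L$ is finite-gap,

b) $L$ is of Yosida type and has trivial monodromy,

c) $L$ is tame and has trivial monodromy,

d) $L\in\SW$.
\end{Th}

\pf The implication a)$\Rightarrow$b) follows from Theorems \ref{fg}
and \ref{orb}, b)$\Rightarrow$c) from Proposition \ref{P1}, and
c)$\Rightarrow$d) from Theorem \ref{main}. For $n=2$, the implication
d)$\Rightarrow$a) is close to the known criteria in terms of Floquet
solutions (see \cite{GW2}). Here is a proof for every $n$.

Let $\psi$ be a Baker function near $x_0$. Then
$e^{-\Omega z}\psi(x+\Omega,z)$ is another one, so by (iii)
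$$
 \psi(x+\Omega,z)=\mu(z)\psi(x,z),\qquad
 \mu(z)=e^{\Omega z}\bigl(1+O(1/z)\bigr).
$$
Let $V$ be the span of the functions (\ref{V}) for $c=x_0$, and let
$v(z)$ be the column formed by the first $n$ of them. These $n$
functions generate $V$ as a $\C[z^n]$-module. The matrix $\Psi(z)$
with the columns $v(\omega^jz)$, $0\le j<n$, is meromorphic at
infinity. It is invertible for large $z$, since the leading terms of
its entries form a Vandermonde matrix. Put
$$
 J=\Psi(z)\operatorname{diag}(z,\omega z,\dots,\omega^{n-1}z)\,
 \Psi(z)^{-1}.
$$
This matrix does not change under $z\mapsto\omega z$. So it is a
function of $E=z^n$, meromorphic at infinity.

Let $S(E)$ be the matrix that takes the Cauchy data of a solution of
$L\psi=E\psi$ at $x_0$ to its Cauchy data at $x_0+\Omega$. It is
entire in $E$, and $S(z^n)v(z)=\mu(z)v(z)$ for large $z$. No two of
the functions $\mu(\omega^jz)$ coincide identically. Hence, for all
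large $E$ outside a discrete set,
\begin{equation}\label{span}
 \operatorname{span}\{I,S(E),\dots,S(E)^{n-1}\}
 =\operatorname{span}\{I,J(E),\dots,J(E)^{n-1}\},
\end{equation}
both sides being the $n$-dimensional space of all matrices that are
diagonal in the basis $v(\omega^jz)$.

Consider the ratios of the Pl\"ucker coordinates of the space
(\ref{span}). The left-hand side shows that they are meromorphic in
$\C$, and the right-hand side shows that they are meromorphic at
infinity. So they are rational. A basis in reduced echelon form has
these ratios, up to sign, as its entries. Clearing denominators, we
obtain polynomial matrices $B_1(E),\dots,B_n(E)$ that form a basis of
(\ref{span}) for all large $E$ outside a discrete set. Then
$$
 B_k(z^n)v(z)=p_k(z)v(z),\qquad k=1,\dots,n,
$$
with scalar functions $p_k$. The first entry of $v$ is 1, so
$p_k\in V$. The same identity gives $p_kV\subset V$.

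The functions $p_k$ are linearly independent over $\C[z^n]$. Indeed,
if $\sum_kf_k(z^n)p_k(z)\equiv0$, then the matrix
$\sum_kf_k(E)B_k(E)$ annihilates all the vectors $v(\omega^jz)$, and
so all $f_k$ vanish. It follows that the space
$V'=\sum_k\C[z^n]p_k\subset V$ contains at least $m-C$ linearly
independent functions of order at most $m$, with $C$ independent of
$m$. Nonzero elements of $V$ have nonnegative orders. Therefore all
but finitely many positive integers are orders of elements of $V'$.
Choose $p\in V'$ of order prime to $n$.

Take $W$ from Lemma \ref{inv}. It is the closure of
$\psi(x_0,\cdot)V$, so $pW\subset W$. By (iv), $L$ commutes with an
operator whose order is prime to $n$. \epf

Cases $\alpha$) and $\beta$) of Theorem GW are contained in this
theorem. For $n=2$ we obtain an explicit description. A linear change
of $x$ makes the period equal to $\pi$.

\begin{Th}\label{trig}
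A $\pi$-periodic function $u$ is a finite-gap potential if and only if
\begin{equation}\label{sin}
 u(x)=\const-\sum_{j:\ 0\le\Re a_j<\pi}
 \frac{m_j(m_j+1)}{\sin^2(x-a_j)},
\end{equation}
where the system of distinct points $a_j$ and positive integers $m_j$
is invariant under the shift by $\pi$ and satisfies conditions a) and
c) of Theorem \ref{pol}.
\end{Th}

\pf Outside the $\delta$-neighborhood of $\pi\Z$ we have
$|\sin x|^{-2}\le C_\delta e^{-2|\Im x|}$. So under condition a) the
series (\ref{sin}) converges and defines an operator of Yosida type.
Since $\sin^{-2}x=\sum_{k\in\Z}(x-\pi k)^{-2}$, condition c) for this
operator coincides with (\ref{loc}). Sufficiency now follows from
Theorem \ref{per}.

Conversely, let $u$ be a $\pi$-periodic finite-gap potential. By
Theorems \ref{fg} and \ref{pol}, its poles satisfy a) and c). The sum
of $u$ and the series in (\ref{sin}) is entire and bounded outside
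each $\delta$-neighborhood of the poles. As in the proof of Theorem
\ref{pol}, it is constant. \epf

{\bf Remark}. When the sum (\ref{sin}) is finite, or the system
$(a_j,m_j)$ has a second period, Theorem \ref{trig} gives the
trigonometric and elliptic potentials described in \cite{GUW}.

\sect{\S 5. Examples of operators that are not finite-gap}

Take distinct numbers $\kappa_j\ge1$ and numbers $b_j\in(0,1]$,
$j=1,2,\dots$ For a finite set $I$ of indices put
$$
 t_I(x)=\prod_{i,j\in I,\ i<j}
 \Bigl(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Bigr)^2
 \prod_{j\in I}b_je^{2\kappa_jx}.
$$
Write $[k]=\{1,\dots,k\}$, $t_k=t_{[k]}$, and $t_0=1$. The sum
$\tau_k=\sum_{I\subset[k]}t_I$ is the $k$-soliton tau function of
R.~Hirota \cite{H}, and $2(\log\tau_k)''$ is a finite-gap potential
(see \cite{SW}).

We choose $b_1,s_1,b_2,s_2,\dots$ in this order, with $s_k$ increasing
to infinity. For $k\ge2$ take $b_k$ so small that
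$$
 \sum_{\max I=k}|t_I(x)|\le10^{-k}\qquad\hbox{for }\ \Re x\le s_{k-1}+3.
$$
Then take $s_k$ so large that for $\Re x\ge s_k-3$
$$
 \sum_{I\subsetneq[k]}|t_I|\le10^{-k}|t_k|,\qquad
 \sum_{I\subsetneq[k]}|t_{I\cup\{k+1\}}|\le10^{-k}|t_{k+1}|.
$$
The last condition does not depend on $b_{k+1}$, and the one before it
implies $|t_k|\ge1$. So $\tau=\lim\tau_k$ is an entire function. With
$s_0=-\infty$ and $\eta_k=\min\{1/5,\,2\cdot10^{-k}\}$, we have for all
$k\ge0$
\begin{equation}\label{two}
 |\tau-t_k-t_{k+1}|\le\eta_k\bigl(|t_k|+|t_{k+1}|\bigr),\qquad
 s_k-3\le\Re x\le s_{k+1}+3.
\end{equation}
Moreover, $t_{k+1}/t_k=e^{2\kappa_{k+1}(x-\xi_k)}$ with some
$\xi_k\in(s_k,s_{k+1})$. Since $\tanh1>3/4$,
\begin{equation}\label{low}
 |t_k+t_{k+1}|\ge\tfrac34\bigl(|t_k|+|t_{k+1}|\bigr)\qquad
 \hbox{for }\ |\Re x-\xi_k|\ge1.
\end{equation}

Put $u=2(\log\tau)''$. On any loop that misses the zeros of $\tau$,
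this function is a uniform limit of finite-gap potentials. Hence
$D^2+u$ has trivial monodromy.

\medskip
{\bf Example 1}. Let $\kappa_j=j$. Then $u$ has the period $\pi i$.
Consider the rectangle $|\Re x-\xi_k|\le1$, $0\le\Im x\le\pi$. On its
horizontal sides $t_{k+1}/t_k$ is positive, and on its vertical sides
(\ref{low}) holds. By (\ref{two}) and Rouch\'e's theorem, $\tau$ has as
many zeros in the rectangle as $1+e^{2(k+1)(x-\xi_k)}$, namely $k+1$.
So condition a) of Theorem \ref{pol} fails. By Theorems \ref{fg},
\ref{pol}, and \ref{per}, the operator $D^2+u$ is not finite-gap and
does not belong to $\mathcal C^{(2)}$.

For $s_k\le r\le s_{k+1}$, $r>0$, inequality (\ref{two}) gives
$$
 \max_{|x|\le r}|\tau(x)|=\tau(r)\le4e^{(k+1)(k+2)r}.
$$
The numbers $s_k$ may grow as fast as we please. So, given any function
$\varphi(r)\to\infty$, we can arrange that
$\log\max_{|x|\le r}|\tau(x)|\le r\varphi(r)$ for large $r$. Thus the
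growth condition in Corollary \ref{C2} is the best possible, even for
periodic potentials.

\medskip
{\bf Example 2}. Let $(\kappa_j)$ be dense in $[1,2]$. Take $c$ with
$s_k\le\Re c\le s_{k+1}$, and let $t$ be whichever of $t_k,t_{k+1}$ has
the larger modulus at $c$. By (\ref{two}) and (\ref{low}), the function
$f_c(x)=\tau(c+x)/t(c+x)$ is bounded in $B(0,3)$ by an absolute
constant, and $|f_c|>1/2$ at one of the points $\pm1$. So the functions
$f_c$ form a normal family, and none of its limit functions is
identically zero. Since $u(c+x)=2(\log f_c)''(x)$, Hurwitz's theorem
shows that $D^2+u$ is of Yosida type. By Corollary \ref{C1}, it belongs
to $\mathcal C^{(2)}$.

Suppose that $u$ is finite-gap. Then it satisfies a stationary KdV
equation
$$
 \sum_{l=0}^g\lambda_lX_l[u]=0,\qquad
 X_l[u]=\bigl[(L^{l+1/2})_+,L\bigr],\qquad\lambda_g=1,
$$
where the $X_l$ are differential polynomials in $u$ (see \cite{GW2}).
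All limits of shifts of $u$ satisfy the same equation. By (\ref{two}),
the limits of the functions $u(\xi_k+x)$ near $x=0$ include all the
solitons $u_\kappa=2\kappa^2\cosh^{-2}\kappa x$ with
$1\le\kappa\le2$. As $X_l[u_\kappa]=\kappa^{2l}u_\kappa'$, the
polynomial $\sum\lambda_l\kappa^{2l}$ vanishes on $[1,2]$, which is
impossible. Thus periodicity cannot be omitted from Theorem \ref{per}.

\medskip
{\bf Question}. Does the conclusion of Theorem \ref{net} hold, with
some $M$ and $\ell$, for every $L\in\SW$? The proof of Theorem
\ref{main} uses only this conclusion and trivial monodromy, so a
positive answer would give a description of the whole class.

\end{document}
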